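\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\HH{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\def\cV{\mathcal{V}}
\def\hY{\widehat{Y}}
\def\hX{\widehat{X}}
\def\Gr{\operatorname{Gr}}
\def\Res{\operatorname{Res}}
\def\Def{\operatorname{Def}}
\def\RHom{R\mathcal{H}om}

\title{Deformations of Calabi--Yau varieties with non-isolated $1$-liminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Friedman's smoothing criterion for nodal Calabi--Yau threefolds has been generalized to higher dimensions for isolated singularities. We prove a version in every dimension for singular loci of positive dimension. Let $Y$ be a Calabi--Yau variety with arbitrary $1$-Du Bois local complete intersection singularities. We show that the first-order deformations which $Y$ induces on its singularities in codimension three are exactly the logarithmic forms on the singular locus satisfying one linear relation in cohomology. Under a purity hypothesis, which cannot be omitted, the same relation controls deformations to all orders. This gives a necessary and sufficient condition for the first-order smoothing of higher-dimensional conifolds. For example, if a Calabi--Yau fourfold with $h^{2,1}=0$ is contracted to a variety with smooth curves of nodes, then the result is smoothable if and only if none of the curves is rational.
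\end{abstract}
\maketitle

\section*{Introduction}

Whether a singular Calabi--Yau variety can be smoothed is a global question, even when there is no local obstruction. For threefolds with nodes the answer is topological.

\begin{theorem}[Friedman \cite{F}; Kawamata, Ran, Tian \cite{K,R,Ti}]\label{friedman}
Let $Y$ be a Calabi--Yau threefold whose singularities are nodes, and let $C_x$ be the exceptional curves of a small resolution. Then $Y$ is smoothable $\iff$ there is a relation $\sum_x a_x[C_x]=0$ in which every $a_x$ is nonzero.
\end{theorem}

Much work has gone into finding the right form of this theorem in dimension $n\ge4$. Rollenske--Thomas \cite{RT} gave a nonlinear necessary condition for nodes in odd dimensions. Friedman--Laza \cite{FLk} extended it to weighted homogeneous $k$-liminal singularities. For $1$-liminal hypersurface singularities, those which are $1$-Du Bois but not $1$-rational, they found a necessary and sufficient condition \cite{FL,FLk}. Recent smoothing theorems in the line of Namikawa--Steenbrink \cite{NS} are due to Tenie \cite{Te}; see also Imagi \cite{I}.

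All of these results assume that the singularities are isolated. However, the higher-dimensional form of a conifold transition contracts a $\PP^1$-bundle over a variety of dimension $n-3$. It produces threefold nodes along a subvariety of codimension three. Moreover, the unobstructedness theorem of \cite{FLh} holds for non-isolated $1$-Du Bois local complete intersection (lci) singularities, and these are generically of this type in codimension three. It does not say whether any deformation changes the singularities. We answer this question here.

\begin{definition}
A \textsl{Calabi--Yau variety} is a projective variety $Y$ of dimension $n\ge3$ with canonical Gorenstein singularities, together with a generator $\Omega$ of $\omega_Y$. Put $Z=Y_{\rm sing}$ and $V=Y-Z$. The \textsl{nodal locus} $\Sigma\subseteq Z$ is the Zariski open subset of points where $Y$ is analytically isomorphic to $X\times\C^{n-3}$, with $X=\{x_1x_2=x_3x_4\}$. We call $Y$ a \textsl{conifold} if $Z=\Sigma$.
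\end{definition}

Let $\hY^\circ$ be the blowup of $Y^\circ=V\cup\Sigma$ along $\Sigma$. It is smooth, and its exceptional divisor $E^\circ$ is a bundle of smooth quadric surfaces over $\Sigma$. The two rulings define an \'etale double cover $\Sigma'\to\Sigma$, possibly split. Put $E'=E^\circ\times_\Sigma\Sigma'$, with its maps
$$\Sigma'\xleftarrow{\ p\ }E'\xrightarrow{\ e\ }\hY^\circ .$$
The rulings split $T_{E'/\Sigma'}$ as $T_1\oplus T_2$. The class $\kappa=\frac12(c_1(T_1)-c_1(T_2))$ restricts on each quadric to the difference of the two rulings.

Let $\Lambda$ be the space of holomorphic $(n-3)$-forms on $\Sigma'$ which are anti-invariant under the covering involution and have logarithmic poles at infinity. Define
$$\varphi\colon\Lambda\to H^{n+1}(\hY^\circ;\C),\qquad \varphi(\omega)=e_*(\kappa\cup p^*[\omega]),\qquad K=\operatorname{Ker}\varphi .$$
For a nodal threefold, $K$ is the space of relations in Theorem~\ref{friedman}. More generally, suppose that $Y$ is a conifold with a projective small resolution $Y'$, and let $P\to\Sigma$ be the exceptional $\PP^1$-bundle. Then $K$ is the kernel of the composite of pullback and the Gysin map,
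\begin{equation}\label{small}
H^0(\Sigma;\omega_\Sigma)\to H^{n-3}(P)\to H^{n+1}(Y').
\end{equation}

Write $\TT^1_Y=\operatorname{Ext}^1(\Omega^1_Y,\cO_Y)$ for the space of first-order deformations, and $T^1_Y$ for the corresponding sheaf. In \S\ref{s2} we construct a residue isomorphism $r$ from $T^1_Y|\Sigma$ to the sheaf of anti-invariant $(n-3)$-forms on $\Sigma'$. The first main result puts no condition on the dimension or the stratification of $Z$.

\begin{theorem}\label{mainA}
Let $Y$ be a Calabi--Yau variety with $1$-Du Bois lci singularities.
\begin{enumerate}
\item[\rm(i)] The residue $r$ identifies the image of $\TT^1_Y\to H^0(\Sigma;T^1_Y)$ with $K$.
\item[\rm(ii)] For every $\omega\in K$ there is a deformation $\cY\to\Delta$ of $Y$ with the following property. If a point of $\Sigma$ is a limit of singular points of the fibers $Y_t$, $t\neq0$, then $\omega$ vanishes to order at least two there.
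\end{enumerate}
\end{theorem}

A first-order statement does not by itself prevent a singularity from being smoothed at higher order. This does happen: in Example~\ref{ex2}, $\Sigma\ne\emptyset$ and $K=0$, but $Y$ is smoothable. The second main result shows that the only possible cause is a section of $T^1_Y$ supported away from $\Sigma$.

Let $W$ be a union of connected components of $Z$. Say that $T^1_Y$ is \textsl{pure along $W$} if a local section of $T^1_Y|W$ which vanishes on $\Sigma$ is zero. This holds for conifolds, and more generally for the singularities $xy=z_1\cdots z_m$ and their products with smooth germs. Let $K_W$ be the image of $K$ under restriction to the part of $\Sigma'$ over $W$.

\begin{theorem}\label{mainB}
Let $Y$ be as in Theorem~\ref{mainA}, and suppose that $T^1_Y$ is pure along $W$. There is a smooth germ $S_W\subseteq\Def(Y)$, of codimension $\dim K_W$, such that for every arc $\Delta\to\Def(Y)$ through the origin and every $k\ge1$:
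\begin{enumerate}
\item[\rm(i)] The induced deformation is locally trivial along $W$ modulo $t^k$ $\iff$ the arc lies in $S_W$ modulo $t^k$.
\item[\rm(ii)] If this holds for $k$ but not for $k+1$, then the residue of the leading term of the deformation along $W$ is a nonzero element of $K_W$.
\end{enumerate}
\end{theorem}

For a conifold, call $\theta\in\TT^1_Y$ a \textsl{first-order smoothing} if its image $s\in H^0(\Sigma;T^1_Y)$ is transverse to the zero section. Equivalently, every local deformation with first-order term $s$ is a smoothing (\S\ref{ss2.3}). For $n=3$ this is the usual notion, and the next corollary is Theorem~\ref{friedman}.

\begin{corollary}\label{conifold}
Let $Y$ be a Calabi--Yau conifold, and let $\Sigma_1,\dots,\Sigma_m$ be the components of its singular locus.
\begin{enumerate}
\item[\rm(i)] A first-order smoothing exists $\iff$ some $\omega\in K$ is transverse to the zero section. In this case $Y$ is smoothable.
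\item[\rm(ii)] Some deformation smooths the general point of $\Sigma_i$ $\iff$ $K_{\Sigma_i}\neq0$. If $K_{\Sigma_i}=0$, then every small deformation of $Y$ is locally trivial along $\Sigma_i$.
\end{enumerate}
In particular, $Y$ is not smoothable if some $\Sigma_i$ is uniruled.
\end{corollary}

\begin{corollary}\label{fourfold}
Let $Y$ be a Calabi--Yau conifold of dimension four with $\Gr^3_FH^5(Y)=0$. Then $Y$ is smoothable $\iff$ every component of $\Sigma$ either has genus at least two, or has genus one and splits in $\Sigma'$.

In particular, let $Y$ be a four-dimensional Calabi--Yau conifold which has a projective small resolution with $h^{2,1}=0$. Then $Y$ is smoothable $\iff$ no component of $\Sigma$ is rational.
\end{corollary}

We also prove a theorem of Namikawa--Steenbrink type (Corollary~\ref{ns}). Finally, we extend Corollary~\ref{conifold}(i) to locally trivial families of arbitrary $1$-liminal hypersurface singularities (Theorem~\ref{liminal}).

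These results fall short of a complete solution of the smoothing problem. They say nothing about $1$-rational singularities, and so they give no converse to \cite{RT,FLk} for $k\ge2$. They also do not decide whether a conifold is smoothable when every $K_{\Sigma_i}$ is nonzero but every member of $K$ has a singular zero divisor. In that case they only give a deformation which is smooth in codimension three.

The description of $\TT^1_Y$ by logarithmic forms goes back to \cite{NS,RT,FL}, and the proof of Theorem~\ref{liminal} follows that of the isolated case in \cite{FLk}. For threefolds, the interpretation of Friedman's relation by periods of $\Omega$ is well known; see \cite{RT}, and \cite{W} for a recent use. Intriligator, Jockers, Mayr, Morrison and Plesser \cite{IJMMP} studied fourfolds with a curve of nodes from the point of view of physics. The identification of the local smoothing parameter with a one-form on the curve appears there, as does a count of the resulting change in Hodge numbers. Smoothing theorems for other kinds of non-isolated singularities are known for normal and toroidal crossings \cite{KN,FFR}, and for threefolds with a curve of Du Val singularities \cite{G}.

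Section~\ref{s1} compares $\TT^1_Y$ with the cohomology of $V$, and realizes $K$ as a space of residues. Section~\ref{s2} constructs $r$, also over an Artinian base. The main theorems are proved in \S\ref{ss3.1}. The point of the proof of Theorem~\ref{mainB} is that the leading term of a deformation, whatever its order, is a Taylor coefficient of a period map with values in $H^n(V)$. Strictness of the Hodge filtration then shows that this term already occurs at first order. The corollaries are proved in \S\ref{ss3.2}, and examples are given in \S\ref{ss3.3}.

\section{Preliminaries}\label{s1}

Throughout, $Y$ is a Calabi--Yau variety with $1$-Du Bois lci singularities. We use the analytic topology and complex coefficients, and we suppress powers of $2\pi i$. Let $j\colon V\to Y$ be the inclusion. Let $\pi\colon\hY\to Y$ be a projective resolution which agrees with $\hY^\circ$ over $Y^\circ$, and for which $E=\pi^{-1}(Z)_{\rm red}$ is a simple normal crossing divisor.

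\subsection{$1$-Du Bois singularities}
An lci variety is \textsl{$1$-Du Bois} if the maps $\Omega^a_Y\to\underline\Omega^a_Y$ to the graded pieces of the Du Bois complex are quasi-isomorphisms for $a=0,1$. We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[\rm(i)] A hypersurface singularity is $1$-Du Bois $\iff$ its minimal exponent is at least $2$ \cite{MOPW,JKSY}.
\item[\rm(ii)] For lci singularities, the $1$-Du Bois property is open in flat families and passes to general hyperplane sections. It implies that the singular locus has codimension at least three \cite{MP,CDMO}. A singular $1$-Du Bois lci point of a threefold is a node \cite{NS,CDM}.
\item[\rm(iii)] If $Y$ is a Calabi--Yau variety with $1$-Du Bois lci singularities, not necessarily isolated, then $\Def(Y)$ is smooth \cite[Corollary 1.5]{FLh}.
\end{enumerate}
\end{theorem}

By (i), conifolds are $1$-Du Bois. By (ii) and the Morse lemma with parameters, $\Sigma$ is dense in the union of the $(n-3)$-dimensional components of $Z$.

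The next lemma is the standard depth argument of Schlessinger.

\begin{lemma}\label{depth}
Let $Y_A$ be a deformation of an open subset of $Y$ over an Artin local ring $A$. Then $\mathcal{E}xt^q(\Omega^1_{Y_A/A},\cO_{Y_A})\cong R^qj_*T_{V_A/A}$ for $q\le1$, and $R^1j_*\cO_{V_A}=0$.
\end{lemma}
\begin{proof}
The space $Y_A$ is Cohen--Macaulay and $\operatorname{codim}Z\ge3$. Hence the local cohomology sheaves of $\cO_{Y_A}$ along $Z$ vanish in degrees at most two. The same is then true of $\RHom(\Omega^1_{Y_A/A},\cO_{Y_A})$.
\end{proof}

We identify $T_V$ with $\Omega^{n-1}_V$ by contraction with $\Omega$.

\begin{lemma}\label{log}
For $q\le1$, the restriction map $R^q\pi_*\Omega^{n-1}_{\hY}(\log E)\to R^qj_*\Omega^{n-1}_V$ is an isomorphism. Hence
$$T^1_Y\cong R^1\pi_*\Omega^{n-1}_{\hY}(\log E),\qquad
\TT^1_Y\cong H^1(\hY;\Omega^{n-1}_{\hY}(\log E))=\Gr_F^{n-1}H^n(V).$$
\end{lemma}
\begin{proof}
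There is an exact triangle \cite[Example 7.25]{PS}
$$R\pi_*\Omega^1_{\hY}(\log E)(-E)\to\underline\Omega^1_Y\to\underline\Omega^1_Z\xrightarrow{+1}.$$
Apply $\RHom(-,\omega_Y)$. By Grothendieck duality and the $1$-Du Bois hypothesis, the result is a triangle
$$\RHom(\underline\Omega^1_Z,\omega_Y)\to\RHom(\Omega^1_Y,\omega_Y)\to R\pi_*\Omega^{n-1}_{\hY}(\log E)\xrightarrow{+1}.$$
Choose a hyperresolution $\varepsilon_i\colon Z_i\to Z$ with $\dim Z_i\le n-3-i$ \cite[\S5.2]{PS}. Then $\underline\Omega^1_Z$ is an iterated extension of the complexes $R\varepsilon_{i*}\Omega^1_{Z_i}[-i]$. A component of $Z_i$ of dimension $d$ contributes $R\varepsilon_{i*}\Omega^{d-1}[d+i-n]$ to the first term of the triangle. So that term lies in degrees at least three, and the second arrow is an isomorphism on cohomology sheaves in degrees at most one. Over $V$ this arrow is the usual isomorphism $T_V\otimes\omega_V\cong\Omega^{n-1}_V$. Now apply Lemma~\ref{depth}.
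\end{proof}

\subsection{The topological residue}
Let $\Res\colon H^n(V)\to H^{n-1}(E^\circ)(-1)$ be the residue map. We regard $H^\bullet(E^\circ)$ as the invariant part of $H^\bullet(E')$. Define a morphism of mixed Hodge structures
$$\rho\colon H^n(V)\to H^{n-3}(\Sigma')(-2),\qquad \rho(a)=-\tfrac12\,p_*(\kappa\cup\Res a).$$
Its image is anti-invariant, because $\kappa$ is. By \cite{D}, a logarithmic form is determined by its class, and $\Lambda$ is the anti-invariant part of $F^{n-3}H^{n-3}(\Sigma')$. For a union $W$ of connected components of $Z$, a subscript $W$ denotes restriction to the part $\Sigma'_W$ of $\Sigma'$ over $W$.

\begin{lemma}\label{top}
We have $\rho(F^nH^n(V))=0$ and $\rho(F^{n-1}H^n(V))=K$. Moreover,
$$\operatorname{Im}\rho_W\cap\Lambda_W=K_W.$$
\end{lemma}
\begin{proof}
The first equality holds because $F^{n-2}H^\bullet(\Sigma')=0$.

Let $h$ be the restriction of $-[E^\circ]$ to $E'$. Then $p_*h^2=2$, $p_*(h\kappa)=0$ and $p_*\kappa^2=-2$. By the Leray--Hirsch theorem, there is a decomposition of mixed Hodge structures
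$$H^{n-1}(E')=H^{n-1}(\Sigma')\oplus hH^{n-3}(\Sigma')\oplus\kappa H^{n-3}(\Sigma')\oplus h^2H^{n-5}(\Sigma').$$
The first and last summands have $F^{n-2}=0$. So $F^{n-2}H^{n-1}(E^\circ)$ consists of the classes $h\omega_0+\kappa\omega$, where $\omega_0$ is an invariant logarithmic form and $\omega\in\Lambda$.

Consider the Gysin sequence
$$H^n(V)\xrightarrow{\Res}H^{n-1}(E^\circ)(-1)\xrightarrow{\ i_*\ }H^{n+1}(\hY^\circ).$$
Suppose that $i_*(h\omega_0+\kappa\omega)=0$. Restricting to $E'$ gives $h^2\omega_0+h\kappa\omega=0$, and applying $p_*$ gives $\omega_0=0$. Also $\varphi(\omega)=2i_*(\kappa\omega)$. By strictness,
\begin{equation}\label{resK}
\Res\big(F^{n-1}H^n(V)\big)=\kappa\cup p^*K .
\end{equation}
Hence $\rho(F^{n-1}H^n(V))=K$. Finally, strictness of $\rho_W$ gives $\operatorname{Im}\rho_W\cap\Lambda_W=\rho_W(F^{n-1}H^n(V))=K_W$.
\end{proof}

\begin{remark}\label{remK}
Let $Y$ be a conifold, so that $\hY=\hY^\circ$ and $E=E^\circ$.

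(i) If $Y'$ is a projective small resolution, then $\Sigma'$ splits and $\hY$ is the blowup of $Y'$ along $P$. Let $b\colon E\to P$ be the projection. The Gysin sequence of $(Y',P)$ is
$$H^n(V)\xrightarrow{b_*\Res}H^{n-3}(P)(-2)\to H^{n+1}(Y').$$
Since $b_*\kappa=\pm1$, equation \eqref{resK} and strictness show that $K$ is the kernel of \eqref{small}.

(ii) For $\omega\in\Lambda$, the class $\varphi(\omega)$ has type $(n-1,2)$. Its restriction to $E$ is a multiple of $h\kappa\omega$. This vanishes, because integration over the fibers is an isomorphism $H^{n-1,2}(E)\to H^{n-3,0}(\Sigma)$. Thus $\varphi(\omega)$ comes from $\Gr_F^{n-1}H^{n+1}(\hY,E)$. As $F^{n-1}H^\bullet(\Sigma)=0$, this group is $\Gr_F^{n-1}H^{n+1}(Y)$. If it vanishes, then $K=\Lambda$.
\end{remark}

\section{Local calculations}\label{s2}

\subsection{The threefold node}
Let $\hX\to X$ be the blowup of the node, $Q\cong\PP^1\times\PP^1$ the exceptional divisor, and $U=\hX-Q$. The following calculation is standard.

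\begin{lemma}\label{node}
For $a=2,3$ and $q=0,1$, the map $H^q(\hX;\Omega^a_{\hX}(\log Q))\to H^q(U;\Omega^a_U)$ is an isomorphism. For $q=1$, these groups vanish if $a=3$. If $a=2$, the residue maps them isomorphically onto the primitive line in $H^1(Q;\Omega^1_Q)$.
\end{lemma}
\begin{proof}
All of these groups are sections of coherent sheaves on $X$, by Lemma~\ref{depth} and its proof. So we may compute them algebraically. The variety $\hX$ is the total space of $\cO_Q(-1)$. The bundle $\Omega^a_{\hX}(\log Q)$ is the pullback of an extension
$$0\to\Omega^a_Q\to G^a\to\Omega^{a-1}_Q\to0,$$
whose coboundary is cup product with the hyperplane class. The map in question is the inclusion
$$\bigoplus_{m\ge0}H^q(Q;G^a(m))\subseteq\bigoplus_{m\in\mathbb Z}H^q(Q;G^a(m)).$$
There are no sections for $m<0$. The group $H^1(\Omega^2_Q(m))=H^1(\cO(m-2,m-2))$ vanishes for all $m$. The group $H^1(\Omega^1_Q(m))\cong H^1(\cO(m-2,m))^{\oplus2}$ vanishes for $m\neq0$. The only remaining term is $H^1(G^2)=\operatorname{Ker}\{H^1(\Omega^1_Q)\to H^2(\Omega^2_Q)\}$.
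\end{proof}

\subsection{Definition of the residue isomorphism}
Let $A=\C[t]/(t^k)$, with $k\ge1$. Let $Y^\circ_A$ be a locally trivial deformation of $Y^\circ$ over $A$, with a generator $\Omega_A$ of its relative dualizing sheaf lifting $\Omega$. The relative singular subscheme $\Sigma_A$ is smooth over $A$. Blowing it up gives smooth deformations $\hY^\circ_A$, $E^\circ_A$, $E'_A$, $\Sigma'_A$ of the spaces in the introduction, and the line bundles $T_1,T_2$ deform with them. All differentials below are relative to $A$.

By the Poincar\'e lemma, the de Rham cohomology of each of these spaces is singular cohomology with coefficients in $A$. Thus a class $c\in\HH^n(V_A;\Omega^{\ge n-1})$ has an image $[c]\in H^n(V;A)$. It also has an image in $H^1(V_A;\Omega^{n-1})\cong H^1(V_A;T)$. By Lemma~\ref{depth}, the latter defines a section $\theta(c)$ of $T^1_{Y^\circ_A/A}$.

\begin{proposition}\label{residue}
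There is an isomorphism $r_A$ from $T^1_{Y^\circ_A/A}$ to the sheaf of anti-invariant $(n-3)$-forms on $\Sigma'_A$. It is linear over $\cO_{\Sigma_A}$ and compatible with reduction modulo $t$. For every $c\in\HH^n(V_A;\Omega^{\ge n-1})$,
$$\rho([c])=[r_A(\theta(c))]\quad\text{in }H^{n-3}(\Sigma';A).$$
The same holds with $Y^\circ$ replaced by $V\cup(\Sigma\cap W)$ and $\rho$ by $\rho_W$.
\end{proposition}
\begin{proof}
Locally $Y^\circ_A=X\times B\times\operatorname{Spec}A$, where $B$ is a polydisc of dimension $n-3$. On the blowup,
$$\Omega^{n-1}(\log E^\circ_A)=\Big(\big(\Omega^2_{\hX}(\log Q)\boxtimes\Omega^{n-3}_B\big)\oplus\big(\Omega^3_{\hX}(\log Q)\boxtimes\Omega^{n-4}_B\big)\Big)\otimes A,$$
and $\Omega^n(\log E^\circ_A)=(\Omega^3_{\hX}(\log Q)\boxtimes\Omega_B^{n-3})\otimes A$. By Lemmas~\ref{depth} and~\ref{node} and flat base change,
\begin{equation}\label{compare}
R^q\pi_*\Omega^a(\log E^\circ_A)\cong R^qj_*\Omega^a_{V_A}\qquad(a=n-1,n;\ q=0,1).
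\end{equation}
In particular $T^1_{Y^\circ_A/A}\cong R^1\pi_*\Omega^{n-1}(\log E^\circ_A)$. Define $r_A$ to be $-\frac12$ times the composite
$$R^1\pi_*\Omega^{n-1}(\log E^\circ_A)\xrightarrow{\Res}R^1p_*\Omega^{n-2}_{E'_A}\xrightarrow{\ \kappa\ }R^2p_*\Omega^{n-1}_{E'_A}\xrightarrow{\rm trace}\Omega^{n-3}_{\Sigma'_A},$$
where the last three sheaves are pushed forward to $\Sigma$. Locally the source is free over $\cO_{\Sigma_A}$ on $\epsilon\wedge du$, where $\epsilon$ spans $H^1(\hX;\Omega^2(\log Q))$ and $du$ is a volume form on $B$. By Lemma~\ref{node}, $\Res\epsilon$ is a nonzero multiple of $\kappa|Q$. So $\epsilon\wedge du$ is sent to a nonzero multiple of $du$, with opposite signs on the two sheets. Hence $r_A$ is an isomorphism. Its formation commutes with reduction modulo $t$.

By \eqref{compare}, the groups $H^q(\hY^\circ_A;\Omega^a(\log E^\circ_A))$ and $H^q(V_A;\Omega^a)$ agree in the same range of $a$ and $q$. The five lemma then gives
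$$\HH^n(\hY^\circ_A;\Omega^{\ge n-1}(\log E^\circ_A))\cong\HH^n(V_A;\Omega^{\ge n-1}).$$
Thus $c$ is a logarithmic class. The three operations defining $\rho$ act on the relative de Rham complexes, and shift their stupid filtrations by $-1$, $1$ and $-2$. For the second operation, use the de Rham Chern classes of the deformed bundles $T_i$. For the third, resolve by smooth $A$-valued forms and integrate over the fibers of $p$. We obtain maps
$$\HH^n(\Omega^{\ge n-1}(\log E^\circ_A))\to\HH^{n-1}(\Omega^{\ge n-2}_{E'_A})\to\HH^{n+1}(\Omega^{\ge n-1}_{E'_A})\to\HH^{n-3}(\Omega^{\ge n-3}_{\Sigma'_A})=H^0(\Omega^{n-3}_{\Sigma'_A}).$$
Let $\omega$ be $-\frac12$ times the image of $c$. Forgetting the filtrations shows that $[\omega]=\rho([c])$. Passing to the first graded pieces shows that $\omega=r_A(\theta(c))$.
\end{proof}

For $A=\C$ we write $r=r_A$.

\begin{lemma}\label{logpoles}
If $s$ is a section of $T^1_Y$ over $W$, then $r(s)\in\Lambda_W$.
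\end{lemma}
\begin{proof}
Choose smooth projective compactifications $\overline\Sigma\supseteq\Sigma'$ and $\overline E\supseteq E'$, with reduced normal crossing boundaries $D_\Sigma$ and $D_E$. We may assume that the maps $\overline\Sigma\to Y$, $\bar p\colon\overline E\to\overline\Sigma$ and $\overline E\to\hY$ are defined. Extend $T_1$ and $T_2$ to line bundles on $\overline E$.

By Lemma~\ref{log}, $s$ is represented near any point of $W$ by a class in $H^1(\Omega^{n-1}_{\hY}(\log E))$. Take its residue along the components of $E$ which meet $E^\circ$, pull back to $\overline E$, and multiply by $\kappa$. This gives a local section of $R^2\bar p_*\omega_{\overline E}(D_E)$. Since $p$ is proper, $D_E\le\bar p^*D_\Sigma$. So the trace of this section lies in $\omega_{\overline\Sigma}(D_\Sigma)$. It restricts to $-2r(s)$ on $\Sigma'$.
\end{proof}

\subsection{Deformations near the nodal locus}\label{ss2.3}
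Let $\cY\to\Delta$ be a deformation of $Y$. By the Morse lemma with parameters, near a point of $\Sigma$ it has the form
\begin{equation}\label{normal}
x_1x_2-x_3x_4+g(u,t)=0,\qquad g(u,t)=ts(u)+O(t^2).
\end{equation}
Here $u$ is a system of coordinates on $\Sigma$, and $s$ represents the Kodaira--Spencer class in $T^1_Y$. The singular points of $Y_t$ are given by $x=0$ and $g=d_ug=0$. Dividing by $t$, we see that every limit of singular points satisfies $s=ds=0$. Conversely, if $s=ds=0$ at some point, then the local deformation with $g=ts$ is not a smoothing.

\section{The global setting}\label{s3}

\subsection{Deformation theory}\label{ss3.1}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Lemma~\ref{log} and the degeneration of the logarithmic Hodge spectral sequence \cite{D}, the map
$$F^{n-1}H^n(V)=\HH^n(\hY;\Omega^{\ge n-1}_{\hY}(\log E))\to H^1(\hY;\Omega^{n-1}_{\hY}(\log E))\cong\TT^1_Y$$
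is surjective. Suppose that $c$ maps to $\theta$. By Proposition~\ref{residue}, the form $r(\theta)$ has class $\rho(c)$. By Lemma~\ref{logpoles} it is logarithmic, so it is determined by this class. Hence $r(\TT^1_Y)=\rho(F^{n-1}H^n(V))$, which equals $K$ by Lemma~\ref{top}. This proves (i).

Given $\omega\in K$, choose $\theta$ with $r(\theta)=\omega$. By Theorem~\ref{known}(iii), $\theta$ is tangent to an arc in $\Def(Y)$. Part (ii) follows from \S\ref{ss2.3}.
\end{proof}

We now define the period map. Let $f\colon\cY\to(S,0)$ be a deformation of $Y$ over a smooth germ. The form $\Omega$ extends to a generator of $\omega_{\cY/S}$. Indeed, $Y$ is Du Bois, so the sheaves $R^qf_*\cO_{\cY}$ are free and commute with base change \cite{DJ}. By duality the same holds for $f_*\omega_{\cY/S}$. Fix such an extension, again denoted $\Omega$.

Let $\cV\subseteq\cY$ be the open set where $f$ is smooth. Its central fiber is $V$, and $\Omega^\bullet_{\cV/S}$ resolves $f^{-1}\cO_S$. Restricting the class of $\Omega$ to $V$ gives an element of
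$$H^n(V;\cO_{S,0})=H^n(V)\otimes\cO_{S,0}.$$
This is a holomorphic germ $\mathcal P\colon(S,0)\to H^n(V)$, whose formation commutes with base change. Put $\mathcal P_W=\rho_W\circ\mathcal P$. The form $\Omega$ is holomorphic on $\hY$, so $\mathcal P(0)\in F^n$. By Lemma~\ref{top}, $\mathcal P_W(0)=0$.

Now take $S=\Delta$ and $A=\C[t]/(t^k)$. Suppose that $Y_A$ is locally trivial along $W$, which is automatic for $k=1$. Near a point of $W$, we can lift a trivialization to a change of ambient coordinates. Then $\cY$ is defined by equations $f_0+t^kg$, where $f_0$ is a regular sequence defining $Y$. The Kodaira--Spencer class of $\cY$, reduced modulo $t^k$, is therefore represented by $kt^{k-1}g$.

The sheaf $T^1_{Y_A/A}$ is flat over $A$ along $W$, so multiplication by $t^{k-1}$ embeds $T^1_Y$ in it. It follows that the local classes of $g$ modulo $t$ patch to a section $s\in H^0(W;T^1_Y)$. We call $s$ the \textsl{leading term} of the deformation. It vanishes if and only if the deformation is locally trivial along $W$ modulo $t^{k+1}$.

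\begin{proposition}\label{period}
In this situation,
$$\mathcal P_W(t)=\pm t^k[r(s)]+O(t^{k+1}),$$
with a universal sign. Moreover $r(s)\in K_W$.
\end{proposition}
\begin{proof}
The derivative $d\mathcal P/dt$ is the image of the class of $\Omega$ under the connecting homomorphism of
$$0\to dt\wedge\Omega^{\bullet-1}_{\cV/\Delta}\to\Omega^\bullet_{\cV}\to\Omega^\bullet_{\cV/\Delta}\to0 .$$
Truncate this sequence in degrees at least $n$. We see that the derivative is represented by a class in $\HH^n(\cV;\Omega^{\ge n-1}_{\cV/\Delta})$. Its image in $H^1(\cV;\Omega^{n-1}_{\cV/\Delta})$ is, up to sign, the contraction of $\Omega$ with the Kodaira--Spencer class.

Let $c$ be the restriction of this class to $V_A$. Then $[c]=d\mathcal P/dt$ modulo $t^k$, and $\theta(c)=\pm kt^{k-1}s$ along $W$. Since $Y_A$ is locally trivial on $V\cup(\Sigma\cap W)$, Proposition~\ref{residue} applies. It gives
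$$\frac{d\mathcal P_W}{dt}\equiv\pm kt^{k-1}[r(s)]\pmod{t^k}.$$
As $\mathcal P_W(0)=0$, the formula follows.

Every Taylor coefficient of $\mathcal P_W$ lies in $\operatorname{Im}\rho_W$, so $[r(s)]$ does. By Lemma~\ref{logpoles}, $r(s)\in\Lambda_W$. Hence $r(s)\in K_W$ by Lemma~\ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Take $S=\Def(Y)$. Choose a linear projection $\operatorname{pr}\colon H^{n-3}(\Sigma'_W)\to K_W$, and put $\Phi=\operatorname{pr}\circ\mathcal P_W$. By Proposition~\ref{period} with $k=1$, the differential of $\Phi$ at the origin is $\theta\mapsto\pm r(\theta)|\Sigma'_W$. This is surjective by Theorem~\ref{mainA}. So $S_W=\Phi^{-1}(0)$ is smooth of codimension $\dim K_W$.

Both conditions in (i) hold for $k=1$, and each condition for $k+1$ implies the same condition for $k$. Suppose that both hold for $k$, and let $s$ be the leading term. By Proposition~\ref{period}, $r(s)\in K_W$, and along the arc
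$$\Phi(t)=\pm t^kr(s)+O(t^{k+1}).$$
Thus the arc lies in $S_W$ modulo $t^{k+1}$ if and only if $r(s)=0$. By Proposition~\ref{residue}, this means that $s$ vanishes on $\Sigma\cap W$. By purity, it means that $s=0$, that is, the deformation is locally trivial along $W$ modulo $t^{k+1}$. This proves (i) by induction, and also (ii).
\end{proof}

\subsection{Existence of smoothings}\label{ss3.2}

\begin{proof}[Proof of Corollary~\ref{conifold}]
Part (i) is Theorem~\ref{mainA} with $Z=\Sigma$. If $K_{\Sigma_i}\ne0$, then Theorem~\ref{mainA}(ii) gives a deformation which smooths the general point of $\Sigma_i$.

Suppose that $K_{\Sigma_i}=0$. Then $S_{\Sigma_i}=\Def(Y)$. Write the Kuranishi family near a point of $\Sigma_i$ in the form \eqref{normal}, now with $t\in\Def(Y)$. By Theorem~\ref{mainB}, the leading terms along every arc all vanish. So $g$ vanishes to infinite order along every arc, and hence $g=0$.

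Finally, if $\Sigma_i$ is uniruled, then so is its double cover, and $\Lambda_{\Sigma_i}=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fourfold}]
Let $C$ be a component of $\Sigma$, of genus $g$, and let $\eta$ be the $2$-torsion line bundle on $C$ defined by $\Sigma'$. By Remark~\ref{remK}(ii), $K=\Lambda$ is the direct sum of the spaces $H^0(C;\omega_C\otimes\eta)$. Such a space is zero exactly when $g=0$, or when $g=1$ and $\eta$ is nontrivial. In these cases $Y$ is not smoothable, by Corollary~\ref{conifold}(ii).

In the remaining cases we show that a general member of $|\omega_C\otimes\eta|$ is reduced, so that Corollary~\ref{conifold}(i) applies. By Bertini's theorem it suffices to exclude a double base point $x$. If $\eta$ is trivial, there are no base points. If $\eta$ is nontrivial, then $g\ge2$. By Riemann--Roch, a double base point gives $h^0(\eta(x))=1$ and $h^0(\eta(2x))=2$. Then $\eta=\cO_C(y-x)$ for some $y\ne x$, and both $|2x|=|2y|$ and $|x+y|$ are pencils of degree two. They are distinct, which is impossible for $g\ge2$.

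For the last statement, $\Sigma'$ splits, and $H^{3,2}(Y')$ is dual to $H^{1,2}(Y')=0$. So $K=\Lambda$ by Remark~\ref{remK}(i), and the same argument applies.
\end{proof}

For threefolds, the next result says that $Y$ deforms to a variety whose nodes satisfy no relation.

\begin{corollary}\label{ns}
Let $Y$ be a Calabi--Yau variety with $1$-Du Bois lci singularities and $H^2(Y;\cO_Y)=0$. Then $Y$ has arbitrarily small deformations for which $\varphi$ is injective.
\end{corollary}
\begin{proof}
An ample line bundle extends over $\Def(Y)$, and all nearby fibers satisfy the hypotheses. Let $d(Y)$ be the degree of the closure of $\Sigma$. Suppose that $0\ne\omega\in K$, and take the deformation of Theorem~\ref{mainA}(ii).

Consider the limit of the cycles formed by the $(n-3)$-dimensional components of $(Y_t)_{\rm sing}$. By \eqref{normal}, it contains each component of the closure of $\Sigma$ with multiplicity at most one. It omits those on which $\omega\not\equiv0$. So $d(Y_t)<d(Y)$. The result follows by induction on $d$ and openness of versality.
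\end{proof}

At first order, the node may be replaced by any isolated $1$-liminal hypersurface singularity. The case $\dim Z=0$ of the following theorem is due to Friedman--Laza \cite{FL,FLk}.

\begin{theorem}\label{liminal}
Let $Y$ be a Calabi--Yau variety which, at every singular point, is analytically the product of a smooth germ and an isolated $1$-liminal hypersurface singularity. Let $L$ be the line bundle $T^1_Y\otimes\cO_Z$ on the smooth variety $Z$. There is an exact sequence
$$\TT^1_Y\to H^0(Z;L)\xrightarrow{\ \partial\ }\Gr_F^{n-1}H^{n+1}(Y).$$
If some section in $\operatorname{Ker}\partial$ is transverse to the zero section, then $Y$ is smoothable.
\end{theorem}
\begin{proof}
Put $\mathcal F=\Omega^{n-1}_{\hY}(\log E)$. The complexes $R\pi_*\mathcal F$ and $R\pi_*\mathcal F(-E)$, and the map between them, do not depend on the resolution. So we may compute $R\pi_*(\mathcal F|E)$ locally with a product resolution.

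Let $M$ be the link of the transversal singularity, and let $m\ge3$ be the dimension of that singularity. The K\"unneth formula gives, locally on $Z$,
$$R^q\pi_*(\mathcal F|E)\cong\big(\Gr_F^{m-1}H^{m-1+q}(M)\otimes\Omega_Z^{n-m}\big)\oplus\big(\Gr_F^mH^{m+q}(M)\otimes\Omega_Z^{n-m-1}\big).$$
For $q=0$ both terms vanish, because the singularity is rational. For $q=1$ the second term vanishes, because $H^{m+1}(M)=0$. Moreover, $\Gr_F^{m-1}H^m(M)$ is one-dimensional. The natural map to it from the transversal $T^1$ is surjective, with kernel $\mathfrak m T^1$. For these facts about isolated singularities, see \cite[\S1.2]{FLk}.

Thus $\pi_*(\mathcal F|E)=0$, and the map $T^1_Y\cong R^1\pi_*\mathcal F\to R^1\pi_*(\mathcal F|E)$ identifies its target with $L$. Hence $H^1(E;\mathcal F|E)=H^0(Z;L)$. The required sequence is
$$H^1(\hY;\mathcal F)\to H^1(E;\mathcal F|E)\to H^2(\hY;\mathcal F(-E)).$$
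Its first term is $\TT^1_Y$ by Lemma~\ref{log}. Its last term is $\Gr_F^{n-1}H^{n+1}(Y,Z)=\Gr_F^{n-1}H^{n+1}(Y)$, since $\dim Z\le n-3$.

Let $s\in\operatorname{Ker}\partial$ be transverse to the zero section. By Theorem~\ref{known}(iii), $s$ comes from a deformation over $\Delta$. Locally this has the form $f_0(x)+tG(x,u,t)=0$, with $G(0,u,0)=s(u)$. Where $s\ne0$, the total space is smooth, and so the nearby fibers are smooth. Where $s=0$, we have $d_uG\ne0$, and the fibers with $t\ne0$ are again smooth.
\end{proof}

\subsection{Examples}\label{ss3.3}
Let $\mathbf P$ be a $\PP^4$-bundle over $\PP^1$. We describe it by base coordinates $a,b$ of bidegree $(1,0)$ and five fiber coordinates.

\begin{example}\label{ex1}
Take fiber coordinates $x_1,\dots,x_4$ of bidegree $(-1,1)$ and $w$ of bidegree $(0,1)$. Then $-K_{\mathbf P}$ has bidegree $(-2,5)$, and its base locus is the curve $C=\{x=0\}\cong\PP^1$. A general anticanonical equation is $q(x)w^3$ plus terms of order at least three in $x$, where $q$ is a nondegenerate quadratic form. It defines a Calabi--Yau conifold of dimension four with singular locus $C$. By Corollary~\ref{conifold}, the curve of nodes persists in every small deformation.
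\end{example}

\begin{example}\label{ex2}
This example shows that purity cannot be omitted from Theorem~\ref{mainB}. Take fiber coordinates $x_1,x_2,x_3$ of bidegree $(-1,1)$ and $y,w$ of bidegree $(0,1)$. Then $-K_{\mathbf P}$ has bidegree $(-1,5)$, and its base locus is $\{x=0\}$. The part of an anticanonical equation which is linear in $x$ is $\sum x_ig_i(y,w)$, where the $g_i$ are binary quartics. For general $g_i$ these have no common zero, so the general anticanonical divisor is smooth.

Let $Y$ be general among those divisors for which $y$ divides every $g_i$. Its singular locus is $C=\{x=y=0\}\cong\PP^1$. Along $C$, the quadratic part of its equation is
$$y\,\ell(x)+a\,q_1(x)+b\,q_2(x),$$
with $\ell$ a general linear form and $q_1,q_2$ general quadratic forms. This has rank four except at the two simple zeros of its discriminant. There $Y$ has the local equation $z_1z_2+z_3^2+uv^2=0$. By the Thom--Sebastiani formula, the minimal exponent is $1+\frac12+\frac12=2$. So $Y$ is $1$-Du Bois.

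Here $\Sigma'\cong\C^*$, with involution $z\mapsto-z$. The only logarithmic one-forms are the multiples of $dz/z$, and they are invariant. Hence $K=\Lambda=0$. By Theorem~\ref{mainA}, every first-order deformation of $Y$ is locally trivial along $\Sigma$. Nevertheless $Y$ is smoothable. At each of the two special points, $T^1_Y=\C\{u,v\}/(uv,v^2)$, and $v$ is a nonzero section supported at that point.
\end{example}

\end{document}
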